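\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\toP}{\xrightarrow{\ \mathcal P\ }}
\DeclareMathOperator{\spr}{spr}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\title[Outliers of elliptic matrices]
{The outliers of large elliptic random matrices: \\
a necessary and sufficient tail condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
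Consider the $n\times n$ matrix $X_n=n^{-1/2}[\xi_{ij}]$ whose mirror pairs
$(\xi_{ij},\xi_{ji})$ are independent copies of a centered vector
$(\xi_1,\xi_2)$ with unit variances. The spectrum of $X_n$ is expected to fill
an ellipse determined by $\tau=\E\xi_1\xi_2$. It is proved that, with
probability tending to one, no eigenvalue stays away from this ellipse if and
only if $s^2\,\PP(|\xi_1\xi_2|>s)\to0$ as $s\to\infty$. In particular
$\E|\xi_1\xi_2|^2<\infty$ is sufficient, as conjectured by Bordenave, Chafa\"\i\
and Garc\'\i a-Zelada, and no moment of the entries beyond the second is needed.
The extreme cases are the Bai--Yin criterion for Wigner matrices and the
spectral radius theorem for iid matrices with finite variance. Under the same
condition, the outliers created by an additive deformation of fixed rank are
located. The fluctuations of the characteristic polynomial outside the ellipse
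are also determined.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The model and the literature}
Consider a sequence of $n\times n$ matrices $X_n=n^{-1/2}[\xi_{ij}]$ in which
the pairs $(\xi_{ij},\xi_{ji})$, $i<j$, are independent copies of a centered
vector $(\xi_1,\xi_2)\in\C^2$ with unit variances, and put
$\tau=\E\xi_1\xi_2$. The choice $\xi_2=\bar\xi_1$ gives a Wigner matrix, and
independent $\xi_1,\xi_2$ with the same law give an iid matrix. In between, the
elliptic law \cite{Gir,SCSS} states that the eigenvalues fill an ellipse
$\cE_\tau$ with semi-axes $1\pm|\tau|$. For real entries, it holds without any
moment assumption beyond the variance \cite{NO}. This law says nothing about a
few eigenvalues that might stay away from $\cE_\tau$. Such outliers matter in
applications, since a single one can destabilize a linear system with
interaction matrix $X_n$. The purpose of this paper is to decide exactly when
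they occur.

The answer is known at both ends of the family, and it is very different there.
For Wigner matrices, Bai and Yin \cite{BY88} showed that the extreme
eigenvalues converge in probability to the edges if and only if
$s^4\,\PP(|\xi_1|>s)\to0$; see also \cite{LY}. For iid matrices, the spectral
radius was first shown to converge under moment assumptions of order four or
more \cite{Gem,BY86}. After a step taken in \cite{BCCT}, Bordenave, Chafa\"\i\ and
Garc\'\i a-Zelada \cite{BCG} proved that a finite variance is enough. They
raised the problem of interpolating between the two cases. The conjecture that
came out of their work, stated in \cite{BCG,FG}, is that the absence of
outliers and the convergence of the normalized characteristic polynomial hold
as soon as
\begin{equation}\label{conj}
\E|\xi_1\xi_2|^2<\infty .
\end{equation}
The closest results that we know of are the following. O'Rourke and Renfrew
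\cite{OR} proved the absence of outliers for real entries with finite fourth
moments. They also located the outliers created by a deformation of fixed rank,
extending a theorem of Tao \cite{Tao}. Han \cite{Han} obtained Tao's theorem
for iid entries with finite variance. Fran\c cois and Garc\'\i a-Zelada
\cite{FG} proved the convergence of the characteristic polynomial for the
Gaussian elliptic ensemble. Here we prove the conjecture, and we replace
\eqref{conj} with a weaker condition which is also necessary.

Our starting point is the method by which Chapon, Couillet, Hachem and Mestre
\cite{CCHM}, following Benaych-Georges and Nadakuditi \cite{BN}, study the
singular values of a Gaussian matrix with a deformation of fixed rank. The
outliers are the zeros of a small determinant made of bilinear forms of the
resolvent. These forms are multiplied by a regularizing factor so that their
moments exist, and the zeros are counted by the argument principle. We apply
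this method to each mirror pair of $X_n$, seen as a deformation of rank two.
The determinant attached to one pair reveals the sharp tail condition. The
product of these determinants over all pairs is the random normalization that
keeps the characteristic polynomial tight when \eqref{conj} fails.

Gaussian tools are not available in our setting, and the operator norm of $X_n$
may tend to infinity. We use an orthogonal expansion in cycles instead. Several
of its ingredients are borrowed. The idea of deducing the absence of outliers
from the tightness of the characteristic polynomial and from a zero-free limit
is that of \cite{BCG}. Our deterministic normalization is that of \cite{FG},
where Hermite polynomials also play a central role. Expansions in centered
cycles go back at least to \cite{ALR}, and the link between Hermite polynomials
and matchings is classical \cite{HL}. In the Hermitian case, large entries are
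treated as low rank deformations in \cite{Sos,LY,Dia}.

Section~\ref{sec:results} contains the assumptions and the statements.
Section~\ref{sec:prelim} explains the approach and sets up the expansion. The
location of the eigenvalues is studied in Section~\ref{sec:first}, and the
fluctuations in Section~\ref{sec:second}. Two lemmas are proved in the
appendix.

\section{Problem description and main results}\label{sec:results}

The following assumption is in force throughout the paper.

\begin{assumption}\label{as:entries}
We have $X_n=n^{-1/2}[\xi_{ij}]_{i,j=1}^n$. The pairs $(\xi_{ij},\xi_{ji})$,
$i<j$, are iid copies of a vector $(\xi_1,\xi_2)\in\C^2$ whose law does not
depend on $n$, with $\E\xi_1=\E\xi_2=0$ and $\E|\xi_1|^2=\E|\xi_2|^2=1$. The
diagonal entries are independent of these pairs and are iid copies of a
centered variable $\xi_0$ with $\sigma^2=\E|\xi_0|^2<\infty$.
\end{assumption}

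The parameter $\tau=\E\xi_1\xi_2$ satisfies $|\tau|\le1$. The map
$x\mapsto x^{-1}+\tau x$ is a conformal bijection from $\{0<|x|<1\}$ onto the
complement of a compact set $\cE_\tau$. This set is the filled ellipse with
foci $\pm2\sqrt\tau$ and semi-axes $1\pm|\tau|$, which reduces to a segment
when $|\tau|=1$. We denote the inverse map by $g$, so that
\[
z=\frac1{g(z)}+\tau g(z),\qquad |g(z)|<1,\qquad z\notin\cE_\tau .
\]
The tail condition involves only the product of the two mirror entries.

\begin{assumption}\label{as:tail}
The function $T(s)=s^2\,\PP(|\xi_1\xi_2|>s)$ tends to zero as $s\to\infty$.
\end{assumption}

Our main result is the following. We write $\spr$ for the spectral radius.

\begin{theorem}\label{th:main}
Under Assumption~\ref{as:entries}, the following statements are equivalent:
\begin{enumerate}
\item\label{it:tail} Assumption~\ref{as:tail} holds.
\item\label{it:noout} For every $\varepsilon>0$, with probability tending to
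one, all the eigenvalues of $X_n$ are within distance $\varepsilon$ of
$\cE_\tau$.
\item\label{it:bdd} There is a constant $r_0$ such that
$\PP(\spr(X_n)\le r_0)\to1$.
\end{enumerate}
\end{theorem}

Condition \eqref{conj} implies Assumption~\ref{as:tail}, and is strictly
stronger. When $\xi_2=\bar\xi_1$, Assumption~\ref{as:tail} is the condition of
Bai and Yin. When $\xi_1$ and $\xi_2$ are independent, it holds automatically.
For an intermediate example, take $\tau\in(0,1)$ and
$\xi_k=\sqrt\tau\,\zeta+\sqrt{1-\tau}\,\zeta_k$, where $\zeta,\zeta_1,\zeta_2$
are independent, real, centered and of unit variance, and $\zeta$ is Gaussian.
Then \eqref{conj} holds, although the entries need not have any moment of order
greater than two.

For real entries and $|\tau|<1$, the spectral measure of $X_n$ converges to the
uniform law on $\cE_\tau$ under Assumption~\ref{as:entries} alone \cite{NO}.
Together with Theorem~\ref{th:main}, this gives:

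\begin{corollary}
Suppose that the entries are real and $|\tau|<1$. Then $\spr(X_n)\to1+|\tau|$
in probability if and only if Assumption~\ref{as:tail} holds. In this case the
spectrum of $X_n$ converges in probability to $\cE_\tau$ for the Hausdorff
distance.
\end{corollary}

We next add a deformation.

\begin{assumption}\label{as:P}
The $n\times n$ matrices $P_n$ are deterministic, their rank is at most a fixed
integer $r$, and $\sup_n\|P_n\|<\infty$.
\end{assumption}

\begin{theorem}\label{th:def}
Let Assumptions~\ref{as:entries} and \ref{as:tail} hold, and let
$Q_n(z)=(zI_n-X_n)^{-1}$.
\begin{enumerate}
\item\label{it:iso} For all deterministic unit vectors $v_n,w_n\in\C^n$ and
every $\varepsilon>0$,
\[
\sup_{\dist(z,\cE_\tau)\ge\varepsilon}
\bigl|v_n^*Q_n(z)w_n-g(z)\,v_n^*w_n\bigr|\longrightarrow0
\quad\text{in probability.}
\]
\item\label{it:out} Let Assumption~\ref{as:P} hold, and let $\rho>1$ be a number
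whose distance to the moduli of the eigenvalues of $P_n$ is bounded away from
zero. Denote by $\theta_1^n,\dots,\theta_{k_n}^n$ the eigenvalues of $P_n$ of
modulus greater than $\rho$. With probability tending to one, $X_n+P_n$ has
exactly $k_n$ eigenvalues in $\{z\notin\cE_\tau:|g(z)|<1/\rho\}$. They can be
labeled $\lambda_1^n,\dots,\lambda_{k_n}^n$ in such a way that
\[
\max_{i\le k_n}\Bigl|\lambda_i^n-\theta_i^n-\frac{\tau}{\theta_i^n}\Bigr|
\longrightarrow0\quad\text{in probability.}
\]
\end{enumerate}
Eigenvalues are counted with their algebraic multiplicities.
\end{theorem}

The second order result concerns the normalized characteristic polynomial
\[
F_n(x)=e^{-n\tau x^2/2}\det\bigl((1+\tau x^2)I_n-xX_n\bigr),\qquad |x|<1 .
\]

\begin{assumption}\label{as:second}
Condition \eqref{conj} holds, $\E\xi_1^2=\E\xi_2^2$, and $\E\xi_1\bar\xi_2$ is
real.
\end{assumption}

The last two requirements are met when the entries are real, or when
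$(\xi_1,\xi_2)$ and $(\xi_2,\xi_1)$ have the same law. Let $N_1,N_2,\dots$ be
independent centered complex Gaussian variables with
\begin{align*}
\E N_1^2&=\E\xi_0^2, & \E|N_1|^2&=\sigma^2,\\
\E N_2^2&=\tfrac12\E(\xi_1\xi_2-\tau)^2, &
\E|N_2|^2&=\tfrac12\E|\xi_1\xi_2-\tau|^2,\\
\E N_\ell^2&=\bigl((\E\xi_1^2)^\ell+\tau^\ell\bigr)/\ell, &
\E|N_\ell|^2&=\bigl(1+(\E\xi_1\bar\xi_2)^\ell\bigr)/\ell\qquad(\ell\ge3).
\end{align*}

\begin{theorem}\label{th:second}
Under Assumptions~\ref{as:entries} and \ref{as:second}, $F_n$ converges in law,
for the topology of uniform convergence on the compact subsets of the unit
disk, to
\[
F(x)=\frac{1}{\sqrt{1-\tau x^2}}\,
\exp\Bigl(-\sum_{\ell\ge1}\bigl(N_\ell\,x^\ell
+\tfrac12\E[N_\ell^2]\,x^{2\ell}\bigr)\Bigr).
\]
\end{theorem}

Two remarks are in order. First, our statements hold in probability, whereas
those of \cite{OR} hold almost surely. This cannot be avoided under
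Assumption~\ref{as:tail}: already for Wigner matrices, almost sure convergence
requires a finite fourth moment \cite{BY88}. We do not study almost sure
convergence under \eqref{conj}. Second, the variance of $N_2$ shows why
Assumption~\ref{as:tail} is harder to handle than \eqref{conj}. Without
\eqref{conj}, the coefficient of $x^2$ in $\log F_n$ has diverging
fluctuations, and a tightness argument cannot be applied to $F_n$ itself.

\subsection*{A word about the notations}
The index $n$ is omitted when convenient. The letter $K$ stands for constants
that do not depend on $n$. We write $\toP$ for convergence in probability,
$\|\cdot\|_2$ for the $L^2(\PP)$ norm, and $[n]=\{1,\dots,n\}$. We also set
$(n)_k=n(n-1)\cdots(n-k+1)$ and $p_k=(n)_k/n^k\le1$.

Given $x_0\in(0,1)$, we fix numbers $x_0<x_1<q<1$ and put $\mu=(x_1/q)^2<1$ and
$\|h\|_*=\sup_{|x|\le x_0}|h(x)|$. For a random function $h$ holomorphic on the
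unit disk, Cauchy's formula gives
\begin{equation}\label{cauchy}
\E\|h\|_*^2\le K\sup_{|x|=x_1}\E|h(x)|^2 .
\end{equation}

\section{Preliminaries and useful results}\label{sec:prelim}

\subsection{Proof principles}
This paragraph is only a guide to the proofs. Remove the entries $a$ and $b$ in
positions $(i,j)$ and $(j,i)$ of $X_n$, and call $Q$ the resolvent of what is
left. Putting them back is a deformation of rank two. It multiplies the
characteristic polynomial by
\[
1-aQ_{ji}-bQ_{ij}-ab\,(Q_{ii}Q_{jj}-Q_{ij}Q_{ji}) .
\]
Outside the ellipse one expects $Q_{ii}\approx g(z)$, and $Q_{ij}$ of order
$n^{-1/2}$. A finite variance gives $|a|+|b|=o(\sqrt n)$ for all pairs. The
factor above should therefore be close to $1-ab\,g(z)^2$, which has a zero
outside $\cE_\tau$ exactly when $|ab|>1$. There are of order $n^2$ pairs and
$ab=\xi_{ij}\xi_{ji}/n$, which leads to Assumption~\ref{as:tail}.

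To make this precise, we show that the characteristic polynomial is
asymptotically the product of three zero-free factors: a deterministic one, the
product $\Pi$ of the centered two by two determinants, and a tight sum $\Gamma$
over the cycles of length different from two. The factor $\Pi$ is not tight.
However, Assumption~\ref{as:tail} keeps it above any fixed negative power of
$n$, and the errors made in separating it from the rest are polynomially small.

\subsection{Truncation of the products}
The proof of necessity requires a rescaling. We thus work with $Y=t_nX_n$,
where $t_n\in(0,1]$ is deterministic. Outside that proof, $t_n=1$. For an edge
$e=\{i,j\}$ with $i\ne j$, set
\begin{gather*}
\eta_e=nY_{ij}Y_{ji},\qquad \hat\eta_e=\eta_e\1_{|\eta_e|\le n/4},\\
\tau_n=\E\hat\eta_e,\qquad V_n=\E|\hat\eta_e|^2,\qquad
y_e=(\hat\eta_e-\tau_n)/n .
\end{gather*}
Then $|\tau_n|\le1$, $\E y_e=0$, $\E|y_e|^2\le V_n/n^2$, and $|y_e|\le1/2$ for
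$n\ge4$. The entries themselves are not truncated. Let $\cA_n$ be the event
that $\hat\eta_e=\eta_e$ for all $e$. For $s\ge1$, we have
\begin{equation}\label{Vbound}
\E\bigl[|\xi_1\xi_2|^2\1_{|\xi_1\xi_2|\le s}\bigr]\le1+2\int_1^sT(u)\frac{du}u,
\end{equation}
as well as
$\E[|\xi_1\xi_2|\1_{|\xi_1\xi_2|>s}]=T(s)/s+\int_s^\infty T(u)u^{-2}du$.
Hence, if $t_n=1$ and Assumption~\ref{as:tail} holds,
\begin{equation}\label{underT}
\PP(\cA_n)\ge1-8T(n/4)\to1,\qquad n|\tau_n-\tau|\to0,\qquad V_n=o(\log n).
\end{equation}

\subsection{The cycle expansion}
For $J\subset[n]$, consider the principal minor of $zI_n-Y$ obtained by
deleting the rows and columns in $J$. It is a sum over the families of
vertex-disjoint oriented cycles in $[n]\setminus J$. Each oriented cycle
contributes minus the product of its entries, and each uncovered vertex
contributes $z$. In particular, the transposition on $e$ contributes
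$-\eta_e/n$. Let $\Delta_J(z)$ be the polynomial obtained when the
contributions of the transpositions are replaced with $-\hat\eta_e/n$, the other
cycles being left unchanged. On $\cA_n$, it coincides with the minor. We
normalize it as
\[
f_J(x)=e^{-n\tau_nx^2/2}\,x^{n-|J|}\,\Delta_J(x^{-1}+\tau_nx),
\qquad f=f_\emptyset .
\]

From now on, a \emph{cycle} is either a loop or an unoriented simple cycle of
length at least three. Loops are counted as edges of the cycles, but the
variables $y_e$ and the sets $M$ below refer only to edges that are not loops.
The weight $W(c)$ of a cycle is $Y_{ii}$ for the loop at $i$. Otherwise, it is
the sum of the products of the entries along the two orientations of $c$. A
\emph{packing} $\cC$ is a set of vertex-disjoint cycles. We write $E(\cC)$ for
its edge set and $|\cC|$ for its number of vertices, which is also its number of
edges. For a set of edges $M$ disjoint from $E(\cC)$, put
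\[
a(\cC,M)=\prod_{c\in\cC}(-W(c))\prod_{e\in M}(-y_e),\qquad
a(\cC)=a(\cC,\emptyset).
\]
Then $\E|a(\cC,M)|^2\le\nu(\cC,M)$, where $\nu(\cC,M)$ is the product of a
factor $\sigma^2/n$ for each loop, a factor $4n^{-\ell}$ for each cycle of
length $\ell\ge3$, and a factor $V_n/n^2$ for each edge of $M$. We write
$\nu(\cC)=\nu(\cC,\emptyset)$. The \emph{size} of $(\cC,M)$ is $k=|\cC|+2|M|$.
We call $(\cC,M)$ \emph{admissible} if the edges of $M$ share no vertex with
each other or with $\cC$.

Write $-\hat\eta_e/n=-\tau_n/n-y_e$ in $\Delta_J$. Summing the first term over
the matchings of $m$ vertices produces the Hermite polynomial
\[
h_m(z)=\sum_{0\le j\le m/2}\frac{m!}{2^jj!(m-2j)!}
\Bigl(-\frac{\tau_n}n\Bigr)^jz^{m-2j}.
\]
Setting $u_k(x)=e^{-n\tau_nx^2/2}x^{n-k}h_{n-k}(x^{-1}+\tau_nx)$, we obtain
\begin{equation}\label{expansion}
f_J(x)=\sum_{(\cC,M)}a(\cC,M)\,x^k\,u_{k+|J|}(x),
\end{equation}
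where the sum runs over the admissible pairs that avoid $J$, and $k$ is the
size of the pair.

Each edge of $E(\cC)\cup M$ contributes exactly one centered factor to every
monomial of $a(\cC,M)$, and distinct edges carry independent variables.
Therefore, \emph{terms with different edge sets are orthogonal in $L^2$}. An
admissible pair is determined by its edge set, so the terms of
\eqref{expansion} are orthogonal.

\begin{lemma}\label{lm:count}
The sum of $\nu(\cC,M)$ over the admissible pairs covering exactly a given set
of $k$ vertices is at most $Ke^{V_n/2}q^{-k}k!/n^k$. Consequently, the sum over
all admissible pairs of size $k$ is at most $Ke^{V_n/2}q^{-k}p_k$. For packings
alone, the same bounds hold without the factor $e^{V_n/2}$.
\end{lemma}

\begin{proof}
There are $(\ell-1)!/2$ cycles on $\ell\ge3$ given vertices. By the exponential
formula, the first sum is $k!/n^k$ times the coefficient of $t^k$ in
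$\exp(\sigma^2t+V_nt^2/2+\sum_{\ell\ge3}2t^\ell/\ell)$. This series has
nonnegative coefficients, and its value at $t=q$ is at most
$e^{\sigma^2+V_n/2}(1-q)^{-2}$.
\end{proof}

\subsection{The Hermite factors and the sum over packings}
The next two lemmas are proved in the appendix.

\begin{lemma}\label{lm:hermite}
Uniformly in $|x|\le x_1$, the following hold:
\begin{enumerate}
\item $p_k|u_k(x)|^2\le Kq^{-k}$ for $0\le k\le n$;
\item $|u_k(x)-u_0(x)|\le Kk/\sqrt n$ for $k\le\sqrt n$;
\item $u_0(x)-(1-\tau_nx^2)^{-1/2}\to0$.
\end{enumerate}
\end{lemma}

We now define the two random factors
\[
\Pi(x)=\prod_e(1-x^2y_e),\qquad
\Gamma(x)=\sum_{\cC}a(\cC)\,x^{|\cC|}=\sum_{k\ge0}A_kx^k .
\]
Let $C_\ell$ and $S_\ell$ be the sums of $W(c)$ and $W(c)^2$ over the cycles of
length $\ell$. They are zero when $\ell=2$ or when $\ell$ is not an integer.
Since $\Gamma(0)=1$, we can define the formal series
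$\log\Gamma=\sum_{k\ge1}L_kx^k$.

\begin{lemma}\label{lm:gamma}
The functions $\Gamma$ form a tight sequence of holomorphic functions on the
unit disk. For every fixed $k$, we have $L_k+C_k+\frac12S_{k/2}\toP0$. Moreover,
the sequence $\|1/\Gamma\|_*$ is tight.
\end{lemma}

\section{Proofs of the first order results}\label{sec:first}

The main step is the following factorization.

\begin{proposition}\label{pr:fact}
For every $x_0\in(0,1)$, there exists $\kappa\in(0,1/15]$, depending only on
$x_0$ and $\sigma$, with the following property. If $V_n\le\kappa\log n$ for all
large $n$, then
\[
\Bigl\|\frac{f}{u_0\Pi}-\Gamma\Bigr\|_*\toP0,
\]
and with probability tending to one, $|\Pi(x)|\ge n^{-\kappa}$ and
$|f(x)|\ge n^{-2\kappa}$ for all $|x|\le x_0$.
\end{proposition}

\begin{proof}
Set
\begin{gather*}
K_1=4\max(4,\sigma^2),\qquad \alpha=\frac1{2\log(2K_1)},\qquad
k_0=\lfloor\alpha\log n\rfloor,\\
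\kappa=\frac15\min\Bigl(\alpha\log\frac1\mu,\ \frac13\Bigr).
\end{gather*}
Note that $(2K_1)^{k_0}\le\sqrt n$.

\smallskip
\emph{Step 1: lower bound on $\Pi$.} Since $|y_e|\le1/2$, we have
$|\log\Pi(x)|\le|\sum y_e|+\sum|y_e|^2$ on the unit disk. The first sum has a
second moment at most $V_n/2$. The second sum has a mean at most $V_n/2$ and a
variance at most $V_n/8$. By Chebyshev's inequality, with probability tending
to one, $|\log\Pi|\le\kappa\log n$ on the whole disk.

\smallskip
\emph{Step 2: removing the constraints on $M$.} Define
\[
\hat f(x)=\sum_{|\cC|\le k_0}a(\cC)\,x^{|\cC|}\prod_{e\notin E(\cC)}(1-x^2y_e)
=\sum_{|\cC|\le k_0}\ \sum_{M\cap E(\cC)=\emptyset}a(\cC,M)\,x^{|\cC|+2|M|}.
\]
Let $|x|\le x_1$. By \eqref{expansion}, $f-u_0\hat f$ is the sum of three
contributions.

The admissible pairs of size $k\le k_0$ appear with the factor $u_k-u_0$. By
Lemmas~\ref{lm:count} and \ref{lm:hermite}, their contribution has a second
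moment at most $Ke^{V_n/2}n^{-1}\sum_kk^2\mu^k$.

The admissible pairs of size $k>k_0$ appear with the factor $u_k$ or $u_k-u_0$.
By the same lemmas, their contribution has a second moment at most
$Ke^{V_n/2}\sum_{k>k_0}\mu^k$.

The remaining pairs are not admissible. They satisfy $|\cC|\le k_0$ and appear
with the factor $-u_0$. At most $2^{|\cC|+|M|}$ pairs have the same edge set as
$(\cC,M)$. By orthogonality and the Cauchy--Schwarz inequality, the second
moment of this contribution is at most
\[
K2^{k_0}\sum_{|\cC|\le k_0}\nu(\cC)\,x_1^{2|\cC|}
\sum_M\Bigl(\frac{2V_n}{n^2}\Bigr)^{|M|}.
\]
In the inner sum, $M$ contains either one of the at most $k_0n$ edges touching
$\cC$, or one of the at most $n^3$ pairs of adjacent edges. This sum is thus
bounded by
\[
\Bigl(k_0n\,\frac{2V_n}{n^2}+n^3\,\frac{4V_n^2}{n^4}\Bigr)
\Bigl(1+\frac{2V_n}{n^2}\Bigr)^{n^2/2}\le K\,\frac{(\log n)^2}n\,e^{V_n}.
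\]
The sum over $\cC$ is bounded by Lemma~\ref{lm:count}. Altogether,
\[
\E|f-u_0\hat f|^2\le Kn^\kappa\bigl(\mu^{k_0}+n^{-1/3}\bigr)\le Kn^{-4\kappa}.
\]
With \eqref{cauchy}, Step~1 and Lemma~\ref{lm:hermite}(3), this yields
$\|f/(u_0\Pi)-\hat f/\Pi\|_*\toP0$.

\smallskip
\emph{Step 3: comparing $\hat f/\Pi$ with $\Gamma$.} Fix $|x|\le x_1$. Put
$\widetilde Y_{ij}=Y_{ij}/(1-x^2y_{\{i,j\}})$ for $i\ne j$ and
$\widetilde Y_{ii}=Y_{ii}$. Define $\tilde a(\cC)$ and $\widetilde A_k$ from
$\widetilde Y$ as $a(\cC)$ and $A_k$ were defined from $Y$. Then
\[
\hat f(x)/\Pi(x)=\sum_{k\le k_0}\widetilde A_kx^k .
\]
For $e=\{i,j\}$, we have $|\widetilde Y_{ij}-Y_{ij}|\le2|Y_{ij}||y_e|$ and
$|y_e|\le\min(1/2,(|\xi_{ij}\xi_{ji}|+1)/n)$. By dominated convergence and by the
Cauchy--Schwarz inequality, respectively,
\[
\|\widetilde Y_{ij}-Y_{ij}\|_2\le\frac{\delta_n}{\sqrt n},\qquad
|\E\widetilde Y_{ij}|\le m:=\frac{2\sqrt{V_n}}{n^{3/2}},
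\]
where $\delta_n\to0$ does not depend on $x,i,j$.

We expand $\E|\widetilde A_k-A_k|^2$, for $k\le k_0$, as a sum over two packings
$\cC,\cC'$ with $k$ vertices. By the independence of the edges,
$\|\tilde a(\cC)-a(\cC)\|_2\le((1+\delta_n)^k-1)\,\nu(\cC)^{1/2}$. The terms
with $\cC=\cC'$ therefore add up to at most $K((1+\delta_n)^k-1)^2q^{-k}$.

Suppose now that $\cC\ne\cC'$. Each packing has $j\ge1$ edges that the other
does not have. Since the entries of $Y$ are centered, only
$\E[\tilde a(\cC)\overline{\tilde a(\cC')}]$ survives. There are at most $4^k$
choices of orientations. A common edge contributes at most $\max(4,\sigma^2)/n$
and any other edge at most $m$. The modulus of this expectation is hence at most
$K_1^k\,n^{-(k-j)}m^{2j}$. There are at most $n^k$ choices of $\cC$. Given $\cC$
and $j$, there are at most $2^k$ choices of the common edges. These cover at
least $k-j$ vertices, which leaves at most $n^j$ choices for the other vertices
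of $\cC'$, and then at most $k^{2j}$ choices for its other edges. The terms with
$\cC\neq\cC'$ thus add up to at most
\[
(2K_1)^k\sum_{j\ge1}(k^2n^2m^2)^j\le K\sqrt n\,\frac{(\log n)^3}{n}.
\]

Finally, $\|A_k\|_2\le Kq^{-k/2}$ by Lemma~\ref{lm:count}. It follows that
\[
\Bigl\|\frac{\hat f(x)}{\Pi(x)}-\Gamma(x)\Bigr\|_2
\le K\sum_{k\le k_0}x_1^k\Bigl(\frac{(1+\delta_n)^k-1}{q^{k/2}}+n^{-1/5}\Bigr)
+K\sum_{k>k_0}\frac{x_1^k}{q^{k/2}}\longrightarrow0 .
\]
Inequality \eqref{cauchy} and Step~2 give the stated convergence. The lower
bound on $|f|$ follows from it, from Step~1, and from
Lemmas~\ref{lm:hermite}(3) and \ref{lm:gamma}.
\end{proof}

We turn to the bilinear forms of the resolvent. They need not have any moments,
but their products with $f$ are controlled by the cycle expansion. For
deterministic unit vectors $v,w$, let
\[
O(x)=\sum_{\ell\ge1}\ \sum_{i_0,\dots,i_\ell\text{ distinct}}
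\bar v_{i_0}w_{i_\ell}\,Y_{i_0i_1}\cdots Y_{i_{\ell-1}i_\ell}\,x^\ell\,
f_{\{i_0,\dots,i_\ell\}}(x).
\]
In the permutation expansion of the cofactor giving the entry $(i,j)$ of the
inverse, one can single out the self-avoiding path from $i$ to $j$. This shows
that on $\cA_n$, for $z=x^{-1}+\tau_nx$ and $f(x)\ne0$,
\begin{equation}\label{bilinear}
v^*(zI_n-Y)^{-1}w=\frac{x}{f(x)}
\Bigl(\sum_i\bar v_iw_i\,f_{\{i\}}(x)+O(x)\Bigr).
\end{equation}

\begin{lemma}\label{lm:minors}
For $|J|\le2$, we have
$\E\|f_J-f\|_*^2+\E\|O\|_*^2\le Ke^{V_n/2}/n$, with $K$ independent of $J,v,w$.
\end{lemma}

\begin{proof}
By \eqref{cauchy}, we may fix $|x|=x_1$. We use Lemmas~\ref{lm:count} and
\ref{lm:hermite} throughout.

In $f-f_J$, a pair of size $k$ that meets $J$ appears with the factor $u_k$.
Since $\nu$ is invariant under permutations of the vertices, these pairs carry
at most a fraction $2k/n$ of the total weight $\nu$ of size $k$. They contribute
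at most $Ke^{V_n/2}n^{-1}\sum_kk\mu^k$ to the second moment. A pair that avoids
$J$ appears with the factor $u_k-u_{k+|J|}$. For $k\le\sqrt n-2$, this factor is
at most $K(k+2)/\sqrt n$ in modulus, and the contribution is again at most
$Ke^{V_n/2}/n$. For larger $k$, the total weight of the pairs avoiding $J$ is at
most $Ke^{V_n/2}q^{-k}(n-|J|)_k/n^k$, and
$(n-|J|)_k/n^k\le2p_{k+|J|}\le2p_k$. These pairs contribute at most
$Ke^{V_n/2}\sum_{k>\sqrt n-2}\mu^k$.

Now insert \eqref{expansion} into $O$. The terms are indexed by an oriented path
and an admissible pair that avoids it. If they cover $k$ vertices in total, the
term carries the factor $x^{k-1}u_k$. Terms with different edge sets are
orthogonal. At most $k$ terms have the same edge set, because a term is
determined by the choice of the component which is the path and of its
orientation. For paths with $\ell$ edges and $k'=k-\ell-1$, the second moments
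of the coefficients add up to at most
\[
\sum_{i\neq j}|v_i|^2|w_j|^2\;\frac{(n-2)_{\ell-1}}{n^\ell}\;
\frac{(n-\ell-1)_{k'}}{n^{k'}}\;Ke^{V_n/2}q^{-k'}
\le Ke^{V_n/2}q^{-k}\frac{p_k}{n-1}.
\]
Summing over $\ell<k$, we get $\E|O(x)|^2\le Ke^{V_n/2}n^{-1}\sum_kk^2\mu^k$.
\end{proof}

\subsection*{Proofs of Theorem~\ref{th:main}, \eqref{it:tail}$\Rightarrow$\eqref{it:noout}, and of Theorem~\ref{th:def}}
Take $t_n=1$. By \eqref{underT}, Proposition~\ref{pr:fact} applies for every
$x_0<1$, and $\PP(\cA_n)\to1$. Hence, with probability tending to one, $X_n$ has
no eigenvalue of the form $x^{-1}+\tau_nx$ with $0<|x|\le x_0$. Since
$\sum_i|v_iw_i|\le1$, Lemma~\ref{lm:minors} gives
\[
\E\Bigl\|\sum_i\bar v_iw_i\,(f_{\{i\}}-f)+O\Bigr\|_*\le Kn^{\kappa/4-1/2}
=o(n^{-2\kappa}).
\]
Together with \eqref{bilinear} and the lower bound on $|f|$, this shows that
\begin{equation}\label{iso}
\sup_{0<|x|\le x_0}\bigl|v^*Q_n(x^{-1}+\tau_nx)w-x\,v^*w\bigr|\toP0 .
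\end{equation}

It remains to replace $\tau_n$ with $\tau$. Let $0<|x|\le x_0$. For
$|x'|=x_1$,
\[
\Bigl|\frac1{x'}+\tau x'-\frac1x-\tau x\Bigr|
=\frac{|x-x'|\,|1-\tau xx'|}{|xx'|}\ge(x_1-x_0)(1-x_0).
\]
By Rouch\'e's theorem, for all large $n$, uniformly in $x$, there is a unique
$x'$ with $|x'|<x_1$ such that $1/x'+\tau_nx'=1/x+\tau x$. It satisfies
$(x-x')(1-\tau_nxx')=(\tau-\tau_n)x^2x'$, so that
\begin{equation}\label{reparam}
|x/x'-1|\le K|\tau_n-\tau|=o(1/n).
\end{equation}
On the set $\{\dist(z,\cE_\tau)\ge\varepsilon\}$, the function $|g|$ is bounded
by some $x_0<1$. Applying the conclusions above with $x_1$ in place of $x_0$, we
obtain statement \eqref{it:noout} of Theorem~\ref{th:main} and statement
\eqref{it:iso} of Theorem~\ref{th:def}.

For the deformed matrix, write $P_n=U_nR_n^*$, where $U_n$ and $R_n$ are
$n\times r$ matrices with bounded norms. Fix $x_0\in(1/\rho,1)$ and work on the
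event that $X_n$ has no eigenvalue $z\notin\cE_\tau$ with $|g(z)|\le x_0$. In
this region,
\[
\det(zI_n-X_n-P_n)=\det(zI_n-X_n)\,\det\bigl(I_r-R_n^*Q_n(z)U_n\bigr).
\]
The eigenvalues of $X_n+P_n$ in the region thus correspond, with their
multiplicities, to the zeros in $\{|x|\le x_0\}$ of
\[
D_n(x)=\det\bigl(I_r-R_n^*Q_n(x^{-1}+\tau x)U_n\bigr),
\]
which is holomorphic there with $D_n(0)=1$. By statement \eqref{it:iso},
\[
\bigl\|D_n(x)-\det(I_r-xR_n^*U_n)\bigr\|_*\toP0 .
\]
The zeros of the second determinant are the inverses of the nonzero eigenvalues
of $P_n$. From any subsequence, we can extract a further one along which
$R_n^*U_n$ converges. The limit polynomial has no zero on the circle
$|x|=1/\rho$. We apply Rouch\'e's theorem on this circle, and on small circles
around the zeros that it encloses. This proves statement \eqref{it:out} of
Theorem~\ref{th:def}. \qed

\subsection*{End of the proof of Theorem~\ref{th:main}}
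The implication \eqref{it:noout}$\Rightarrow$\eqref{it:bdd} is clear. We suppose
that $\limsup_{s\to\infty}T(s)>0$, we fix $r_0>0$, and we show that
$\limsup_n\PP(\spr(X_n)>r_0)>0$. The idea is to select a scale at which, with
positive probability, exactly one product is large.

\smallskip
\emph{Step 1: choice of the scale.} There are constants $c_0,K_0>0$ and a
sequence of values $s\to\infty$ such that
\[
T(s)\ge c_0\qquad\text{and}\qquad T(u)\le K_0T(s)\quad\text{for all }u\le s .
\]
This is obvious if $T$ is bounded. Otherwise, choose $s\le s'$ with
$T(s)\ge\frac12\sup_{u\le s'}T(u)$, and let $s'\to\infty$. All limits below are
taken along this sequence. Let $x_0=1/(r_0+1)$, let $\Lambda=4/x_0^2$, and let
$\kappa$ be given by Proposition~\ref{pr:fact}. For a small constant $\beta>0$,
put
\[
\pi_s=\PP(|\xi_1\xi_2|>s)=\frac{T(s)}{s^2},\qquad
n=\bigl\lfloor\sqrt{\beta/\pi_s}\,\bigr\rfloor,\qquad t_n^2=\frac{\Lambda n}s .
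\]
Markov's inequality gives $\pi_s\le1/s$. Hence $n\to\infty$, and eventually
$\log s\le3\log n$. Moreover $n^2/s^2\le\beta/T(s)\le\beta/c_0$, so $t_n\le1$ if
$\beta\le c_0/\Lambda^2$. For the matrix $Y=t_nX_n$, we have
\[
\PP(|\eta_e|>\Lambda n)=\pi_s,\qquad
\PP(|\eta_e|>n/4)=\frac{16\Lambda^2}{s^2}\,T\Bigl(\frac s{4\Lambda}\Bigr)
\le16K_0\Lambda^2\pi_s ,
\]
and by \eqref{Vbound},
\[
V_n\le t_n^4\bigl(1+2K_0T(s)\log s\bigr)\le1+6K_0\Lambda^2\beta\log n .
\]
We fix $\beta$ so small that, in addition, $V_n\le\kappa\log n$ eventually and
$8K_0\Lambda^2\beta\le1/2$.

Let $\Omega_e$ be the event that $|\eta_e|>\Lambda n$ and that
$|\eta_{e'}|\le n/4$ for all $e'\ne e$. These events are disjoint, and their
union $\Omega$ satisfies, for large $s$,
\[
\PP(\Omega)\ge\binom n2\pi_s\,(1-8K_0\Lambda^2\beta)\ge\frac\beta5 .
\]
On $\Omega$, we denote by $e_*$ the edge with the large product.

\smallskip
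\emph{Step 2: deleting the large pair.} We claim that
\begin{equation}\label{claim}
\1_\Omega\Bigl\|\frac{f_{e_*}}{u_0\Pi}-\Gamma\Bigr\|_*\toP0 .
\end{equation}
Since the variances are finite, there is a sequence $\varepsilon_n\to0$ such
that $\max_{i\ne j}|\xi_{ij}|\le\varepsilon_nn$ with probability tending to one.
Also $\sum_e\PP(|\eta_e|>\Lambda n)\le\beta$. It is therefore enough to fix
$e=\{i,j\}$, to condition on a value of $(\xi_{ij},\xi_{ji})$ such that
$|\eta_e|>\Lambda n$ and $|\xi_{ij}|,|\xi_{ji}|\le\varepsilon_nn$, and to show
that $\|f_e/(u_0\Pi)-\Gamma\|_*\to0$ in conditional probability, uniformly in
$e$ and in this value.

Replace this pair with an independent copy, and mark the resulting quantities
with a prime. Under the conditioning, the new matrix has the unconditional law
of $Y$. Moreover $f_e=f'_e$. Proposition~\ref{pr:fact} and
Lemma~\ref{lm:minors} give $\|f_e/(u_0\Pi')-\Gamma'\|_*\toP0$, and
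$\|\Gamma'\|_*$ is tight. Next,
\[
\frac{\Pi(x)}{\Pi'(x)}=\frac{1+x^2\tau_n/n}{1-x^2y'_e}
\]
tends to one in probability, uniformly on the disk. Finally, $\Gamma-\Gamma'$
involves only the packings that contain $e$. Distinct packings of this kind are
still orthogonal under the conditioning, and each has a conditional second
moment at most $K(\varepsilon_n^2n^2+1)\,\nu(\cC)$ in this difference. By
symmetry, they carry at most a fraction $k/\binom n2$ of the total weight $\nu$
of the packings with $k$ vertices. By Lemma~\ref{lm:count} and \eqref{cauchy},
the conditional expectation of $\|\Gamma-\Gamma'\|_*^2$ is at most
$K(\varepsilon_n^2+n^{-2})$. This proves \eqref{claim}.

\smallskip
\emph{Step 3: the outliers.} By \eqref{claim}, Proposition~\ref{pr:fact} and the
tightness of $\|1/\Gamma\|_*$, there is an event of probability
$\PP(\Omega)-o(1)$ on which $\Omega$ holds, $f$ has no zero in $\{|x|\le x_0\}$,
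and $\|f_{e_*}/f-1\|_*\le1/2$. On $\Omega$, the only term of the characteristic
polynomial that is missing from $\Delta_\emptyset$ is the transposition on
$e_*$. Thus
$\det(zI_n-Y)=\Delta_\emptyset(z)-(\eta_{e_*}/n)\Delta_{e_*}(z)$. For
$z=x^{-1}+\tau_nx$, this reads
\[
e^{-n\tau_nx^2/2}x^n\det(zI_n-Y)
=f(x)\Bigl(1-\frac{\eta_{e_*}}n\,x^2\,\frac{f_{e_*}(x)}{f(x)}\Bigr).
\]
On the circle $|x|=x_0$, the second term in the parenthesis has a modulus at
least $\Lambda x_0^2/2=2$. By Rouch\'e's theorem, the parenthesis has two zeros
in $\{|x|<x_0\}$, and they are different from $0$. So $Y$ has an eigenvalue of
modulus greater than $1/x_0-1=r_0$. Since $t_n\le1$, we conclude that
$\limsup_n\PP(\spr(X_n)>r_0)\ge\beta/5$. \qed

\section{Proof of the second order result}\label{sec:second}

Let Assumption~\ref{as:second} hold, and take $t_n=1$. Then $V_n$ is bounded. By
\eqref{expansion} and Lemmas~\ref{lm:count} and \ref{lm:hermite}, $\E|f(x)|^2$ is
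bounded on the compact subsets of the unit disk, so that $f$ is tight. On
$\cA_n$, with $x'$ as in \eqref{reparam},
\[
F_n(x)=(x/x')^n\,e^{n(\tau_nx'^2-\tau x^2)/2}f(x').
\]
By \eqref{underT} and \eqref{reparam}, we get $\|F_n-f\|_*\toP0$ for every
$x_0<1$.

We now identify $\Pi$. Put
\[
C_2^\circ=\frac1n\sum_e(\eta_e-\tau),\qquad S_2^\circ=\sum_ey_e^2 .
\]
By \eqref{underT}, $\sum_ey_e-C_2^\circ\toP0$. Condition \eqref{conj} gives
$\max_e|y_e|\toP0$. The law of large numbers shows that $\sum_e|y_e|^2$ is tight
and that $S_2^\circ\toP\E N_2^2$. Therefore
\[
\bigl\|\log\Pi(x)+C_2^\circ x^2+\tfrac12\E[N_2^2]\,x^4\bigr\|_*\toP0 .
\]
In particular $\|\Pi\|_*$ is tight, and Proposition~\ref{pr:fact} gives
$\|F_n-u_0\Pi\Gamma\|_*\toP0$. A tight sequence of holomorphic functions
converges in law as soon as its Taylor coefficients do. In view of
Lemmas~\ref{lm:hermite}(3) and \ref{lm:gamma}, Theorem~\ref{th:second} follows
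from the next lemma.

\begin{lemma}
For $\ell\neq2$, we have $S_\ell\toP\E N_\ell^2$. For every fixed $k$, the vector
$(C_1,C_2^\circ,C_3,\dots,C_k)$ converges in law to $(N_1,\dots,N_k)$.
\end{lemma}

\begin{proof}
There are $(1+o(1))n^\ell/(2\ell)$ cycles of length $\ell\ge3$, and each of them
satisfies
\[
\E W(c)^2=2n^{-\ell}\bigl((\E\xi_1^2)^\ell+\tau^\ell\bigr),\qquad
\E|W(c)|^2=2n^{-\ell}\bigl(1+(\E\xi_1\bar\xi_2)^\ell\bigr).
\]
The covariances of the vector and the means $\E S_\ell$ thus have the announced
limits.

Replace $\xi_{ii}$, and the three variables $\xi_{ij}$, $\xi_{ji}$,
$\eta_e-\tau$ attached to each edge, with bounded centered approximations in
$L^2$. By orthogonality, this changes the vector by a small amount in $L^2$. It
changes $S_\ell$ by a small amount in $L^1$. Both estimates are uniform in $n$.
It is therefore enough to show, for bounded variables, that the variance of
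$S_\ell$ tends to zero and that the joint moments of the vector asymptotically
obey Wick's formula.

The first fact holds because only cycles sharing an edge are correlated. For the
second, expand a joint moment of the coordinates and their conjugates. A term is
a list of cycles and of marked edges, the latter coming from $C_2^\circ$. Each
use of an edge by a cycle carries a factor $n^{-1/2}$, and each mark carries a
factor $n^{-1}$. The expectation vanishes unless every edge is used at least
twice. Consider a connected component of the union, with $b$ vertices and $d$
edges. There are at most $n^b$ ways of placing it in $[n]$.

If the component contains no cycle of the list, then $b\le d+1$ and its weight
is $O(n^{-2d})$. It is negligible unless it is a single edge marked exactly
twice. If it contains a cycle of the list, then $b\le d$ and its weight is
$O(n^{-d})$. It is negligible unless $b=d$, no edge is marked, and every edge is
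used exactly twice. It is then a single cycle that appears exactly twice in the
list. Only pairings remain in the limit, which is Wick's formula.
\end{proof}

\appendix

\section{Proofs of Lemmas~\ref{lm:hermite} and \ref{lm:gamma}}

\subsection{Proof of Lemma~\ref{lm:hermite}}
Let $\gamma$ be a standard real Gaussian variable. Then
$h_m(z)=\E(z+\imath\gamma\sqrt{\tau_n/n})^m$. With $b=x\sqrt{\tau_n}$, which
satisfies $|b|\le x_1$, we get
\[
u_k(x)=e^{-nb^2/2}\,\E\bigl(1+b^2+\imath\gamma b/\sqrt n\bigr)^{n-k}.
\]
Shifting the variable of integration by $\imath b\sqrt n$ gives
\[
u_k(x)=\E\bigl[e^{-n\omega}(1+\omega)^{n-k}\bigr],\qquad
\omega=\imath\gamma b/\sqrt n .
\]
By the binomial formula and the inequality $1+t\le e^t$,
\[
\sum_{k=0}^np_kq^k|1+\omega|^{2(n-k)}
=\int_0^\infty ne^{-nt}\bigl(|1+\omega|^2+qt\bigr)^n dt
\le\frac{e^{2n\Re\omega+n|\omega|^2}}{1-q}.
\]
Keeping a single term of the sum, we obtain
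\[
\sqrt{p_kq^k}\,|u_k(x)|\le\frac{\E e^{|b|^2\gamma^2/2}}{\sqrt{1-q}}
\le\frac1{\sqrt{(1-q)(1-x_1^2)}},
\]
which is (1).

Next, $|1+\omega|\le e^{\Re\omega+|\omega|^2/2}$ and
$|(1+\omega)^k-1|\le k|\omega|e^{k|\omega|}$. For $k\le\sqrt n$ we have
$k|\omega|\le|\gamma|$, and therefore
\[
|u_k(x)-u_0(x)|\le\frac k{\sqrt n}\,
\E\bigl[|\gamma|\,e^{2|\gamma|+x_1^2\gamma^2/2}\bigr],
\]
which is (2).

Finally, for fixed $\gamma$, the difference
$e^{-n\omega}(1+\omega)^n-e^{b^2\gamma^2/2}$ tends to zero uniformly in
$|b|\le x_1$. It is bounded by $2e^{x_1^2\gamma^2/2}$, which is integrable. Since
$\E e^{b^2\gamma^2/2}=(1-b^2)^{-1/2}$, dominated convergence gives (3). \qed

\subsection{Proof of Lemma~\ref{lm:gamma}}
By orthogonality and Lemma~\ref{lm:count}, $\E|\Gamma(x)|^2$ is bounded on the
compact subsets of the unit disk. Tightness follows from \eqref{cauchy} and
Montel's theorem. We also note that
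\begin{equation}\label{CS}
\E|C_\ell|^2\le\max(2,\sigma^2),\qquad \E|S_\ell|\le\max(2,\sigma^2)
\qquad\text{for all }\ell\text{ and }n .
\end{equation}

Suppose first that the $\xi_{ij}$ are bounded, and fix $k$. Let $A_k^\circ$ be
the coefficient of $x^k$ in $\prod_c(1-W(c)x^{|c|})$, where $|c|$ is the length
of $c$ and the product runs over all cycles. Then $A_k^\circ-A_k$ is a sum over
the sets of distinct cycles of total length $k$, two of which share a vertex. In
the second moment of this sum, a term is $O(n^{-k})$, and it vanishes unless
each of its edges is used at least twice. The union of the cycles involved then
has at most $k$ edges. All its vertices have degree at least two, a loop
counting for two. One vertex has degree at least three, since two distinct
cycles meet. The union hence has at most $k-1$ vertices, and
$\E|A_k^\circ-A_k|^2=O(1/n)$.

The formal logarithm of the product is
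$-\sum_{m\ge1}m^{-1}\sum_cW(c)^mx^{m|c|}$. For $m\ge3$, the sum of $|W(c)|^m$
over the cycles of length $\ell$ is $O(n^{-\ell/2})$. Since $L_k$ is a fixed
polynomial in the tight variables $A_1,\dots,A_k$, we obtain
$L_k+C_k+\frac12S_{k/2}\toP0$.

In the general case, replace each $\xi_{ij}$ with its centered truncation at a
large constant level. As this level tends to infinity, the changes in $A_k$ and
$C_k$ tend to zero in $L^2$ by orthogonality, and the change in $S_\ell$ tends
to zero in $L^1$. These convergences are uniform in $n$ and $t_n$, so the same
conclusion holds.

Let now $\Gamma_\infty$ be any limit in law of a subsequence of $\Gamma$. By what
precedes, by \eqref{CS} and by Fatou's lemma, the coefficients of its formal
logarithm are bounded in $L^1$, uniformly in their index. This formal logarithm
therefore converges almost surely on the unit disk, and $\Gamma_\infty$ is its
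exponential. In particular, $\min_{|x|\le x_0}|\Gamma_\infty(x)|>0$ almost
surely. As this minimum is a continuous functional and the subsequence is
arbitrary, $\|1/\Gamma\|_*$ is tight. \qed

\end{document}
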